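\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Milnor fibres and exact versus Stein fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bowden's theorem that exactly fillable contact 3-manifolds need not be Stein fillable. The main point is that a Milnor fibre, equipped with the real part of its holomorphic 2-form, can be used as a symplectic cap.
\end{abstract}

\section{Introduction}
A contact 3-manifold can bound a symplectic manifold in several senses, and the resulting classes of contact structures are nested:
\[ \{\text{Stein fillable}\} \subset \{\text{Exactly fillable}\} \subset \{\text{Strongly fillable}\} \subset \{\text{Weakly fillable}\}. \]
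Eliashberg, \cite{Eli2} separated the last two classes and Ghiggini, \cite{Ghi} the middle two. Ghiggini asked whether the first two differ, and Bowden showed that they do. The purpose of this note is to give a simpler proof of his result.
\begin{thm}[\cite{Bow}]\label{main}
Infinitely many closed, connected contact 3-manifolds are exactly fillable without being Stein fillable.
\end{thm}
\noindent We keep Bowden's reduction of the problem. One looks for an exact symplectic manifold $[0,1]\times M$ with two convex ends, one of which is not Stein fillable. Joining the ends by a 1-handle gives an exact filling of a connected sum, and Eliashberg's splitting theorem shows that this sum has no Stein filling. The difficulty lies in finding the non-fillable end. In \cite{Bow} the product comes from the $PSL(2,\mathbb{R})$-geometry of the Brieskorn sphere $\Sigma(2,3,6n+5)$. One end is then studied using Massot's work on Seifert manifolds, \cite{Mas} and at least part of the classification of tight contact structures in \cite{GhV}. This allows one to apply Ghiggini's argument, which rests on computations of contact invariants in Heegaard Floer homology.

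None of these ingredients is needed here. Instead we use the holomorphic 2-form $\Omega$ on the level sets of $x^p+y^q+z^r$. On the singular level it provides the product with two convex ends. On a nearby level, $\operatorname{Re}\Omega$ turns the Milnor fibre into a cap for one of these ends, with $c_1=0$ and $b^+\geq 4$. An exact filling of that end would then produce a closed symplectic 4-manifold with $c_1=0$ and $b^+\geq 4$, and no such manifold exists. Thus gauge theory is still present, but only through two general theorems about closed symplectic 4-manifolds. The proof works for all but three of the Brieskorn homology spheres $\Sigma(p,q,r)$.

Caps with torsion first Chern class were introduced by Li, Mak and Yasui, \cite{LMY} in order to bound the Betti numbers of exact fillings, and Proposition \ref{obstruction} is an instance of their argument (see also \cite{SiV}, \cite{EtG}). The relation between holomorphic 2-forms and contact forms was studied by Geiges and Gonzalo, \cite{GeG}. The step that we have not found in the literature is the use of the Milnor fibre as a cap in Proposition \ref{cap}.

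\subsection*{Conventions:}
Manifolds are oriented, $\overline{Y}$ is $Y$ with its orientation reversed, and contact structures are cooriented and positive. Let $(X,\omega)$ be a compact, connected symplectic 4-manifold such that $\omega|_{\partial X}=d\alpha$ for a contact form $\alpha$ defining $(Y,\xi)$. It is a \emph{strong filling} of $(Y,\xi)$ if $\partial X=Y$ and a \emph{cap} if $\partial X=\overline{Y}$. A filling is \emph{exact} if $\alpha$ extends to a primitive of $\omega$, as is the case for Stein fillings. We take $Y$ to be connected, and otherwise speak of a \emph{semi-filling}.

\section{Obstructions to Stein and Exact Fillings}
We quote two results, the first of which is the splitting theorem mentioned above.
\begin{thm}[\cite{Eli1}, Section 8, \cite{CE}, Theorem 16.7]\label{split}
If a connected sum of two closed contact 3-manifolds is Stein fillable, then so is each summand.
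\end{thm}
\noindent The second concerns closed manifolds.
\begin{thm}\label{closed}
Let $(Z,\omega)$ be a closed, connected symplectic 4-manifold.
\begin{enumerate}
\item[(a)] \textup{(Taubes, \cite{Tau}, Theorem 0.2)} If $b^+(Z)\geq 2$, then $-c_1(Z)$ is Poincar\'e dual to an embedded symplectic surface, which may be empty or disconnected.
\item[(b)] \textup{(Bauer, \cite{Bau}, Corollary 1.2, and Li, \cite{Li})} If $c_1(Z)$ is torsion, then $b^+(Z)\leq 3$.
\end{enumerate}
\end{thm}
\noindent For $b_1(Z)=0$, part (b) goes back to Morgan and Szab\'o, \cite{MoS}. Together the two parts give an obstruction to exact fillability.
\begin{prop}[cf.\ \cite{LMY}]\label{obstruction}
If $(Y,\xi)$ has a cap $P$ with $c_1(P)=0$ and $b^+(P)\geq 4$, then it has no exact filling.
\end{prop}
\begin{proof}
Suppose that $X$ is an exact filling. After multiplying the symplectic form of $P$ by a large constant and enlarging $X$ by a piece of the symplectisation of $Y$, we can glue the two to a closed symplectic manifold $(Z,\omega)=X\cup_Y P$ with $\omega|_X=d\lambda$ (\cite{LMY}, Section 2.2). Since $c_1(Z)$ vanishes on $P$, it is represented over $\mathbb{R}$ by a closed 2-form $\gamma$ supported in the interior of $X$. By Stokes' theorem
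\[ c_1(Z)\cdot[\omega]=\int_X\gamma\wedge d\lambda=0. \]
Now $b^+(Z)\geq b^+(P)\geq 4$, so Theorem \ref{closed}(a) applies. The surface it provides has symplectic area zero and is therefore empty. Hence $c_1(Z)=0$, which contradicts Theorem \ref{closed}(b).
\end{proof}

\section{Exact Fillings of Connected Sums}
Exact symplectic manifolds with two convex ends were first found by McDuff, \cite{McD}. We use the form of the construction due to Geiges and Mitsumatsu.
\begin{prop}[\cite{Gei}, \cite{Mit}]\label{pair}
Let $\theta$ and $\alpha$ be 1-forms on a closed, connected 3-manifold $M$ such that
\begin{equation}\label{eq:pair}
\theta\wedge d\theta>0,\qquad \alpha\wedge d\alpha<0,\qquad \theta\wedge d\alpha=\alpha\wedge d\theta=0.
\end{equation}
Then $(\overline{M},\ker\alpha)\sqcup(M,\ker\theta)$ has an exact semi-filling and $(\overline{M},\ker\alpha)\#(M,\ker\theta)$ has an exact filling.
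\end{prop}
\begin{proof}
On $[0,1]\times M$ put $\lambda=t\theta+(1-t)\alpha$. By \eqref{eq:pair} we have
\[ (d\lambda)^2=2\,dt\wedge\bigl(t\,\theta\wedge d\theta-(1-t)\,\alpha\wedge d\alpha\bigr)>0. \]
The oriented boundary is $\overline{M}\sqcup M$, and $\lambda$ restricts to the positive contact forms $\alpha$ and $\theta$ on its two components. This is the semi-filling. Now attach a Weinstein 1-handle with one foot on each component, \cite{Wei}. The Liouville form extends over the handle and the new boundary is the contact connected sum.
\end{proof}

\section{Brieskorn Spheres and Holomorphic 2-forms}
Fix pairwise coprime integers $2\leq p<q<r$ with
\begin{equation}\label{eq:triple}
\frac1p+\frac1q+\frac2r<1.
\end{equation}
This holds for $(3,4,5)$, $(2,5,7)$ and $(2,3,13)$, so by monotonicity it only excludes $(2,3,5)$, $(2,3,7)$ and $(2,3,11)$. We set
\[ f=x^p+y^q+z^r,\qquad m=1-\frac1p-\frac1q-\frac1r>0. \]
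Each level set $V_\epsilon=f^{-1}(\epsilon)\setminus\{0\}\subset\mathbb{C}^3$ is a smooth complex surface. It carries a nowhere vanishing holomorphic 2-form, depending smoothly on $\epsilon$, which is given by
\[ \Omega_\epsilon=\frac{dy\wedge dz}{p\,x^{p-1}}=\frac{dz\wedge dx}{q\,y^{q-1}}=\frac{dx\wedge dy}{r\,z^{r-1}} \]
wherever the respective denominator is non-zero. The form $\omega_\epsilon=\operatorname{Re}\Omega_\epsilon$ is closed and satisfies $\omega_\epsilon^2=\frac12\Omega_\epsilon\wedge\overline{\Omega}_\epsilon$. Hence it is symplectic and induces the complex orientation.

For $w\in\mathbb{C}$ the map $\phi_w(x,y,z)=(e^{w/p}x,\,e^{w/q}y,\,e^{w/r}z)$ sends $V_\epsilon$ to $V_{e^w\epsilon}$, and the formula for $\Omega_\epsilon$ gives
\begin{equation}\label{eq:weight}
\phi_w^*\,\Omega_{e^w\epsilon}=e^{-mw}\,\Omega_\epsilon.
\end{equation}
Let $R$ and $T=iR$ be the real vector fields generating the flows $\phi_t$ and $\phi_{it}$, $t\in\mathbb{R}$. Both are tangent to $V_0$. Moreover, $R$ points transversally out of the unit ball $B^6$, while $T$ is tangent to $S^5$. Thus $V_0$ is transverse to $S^5$, and
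\[ M=V_0\cap S^5=\Sigma(p,q,r) \]
is the Brieskorn homology sphere, oriented as the boundary of $V_0\cap B^6$. The orbits of $T$ are its Seifert fibres.

The standard contact form $\lambda_0$ of $S^5$ restricts to a positive contact form on $M$, whose kernel is the field of complex tangent lines. It is $T$-invariant and $\lambda_0(T)>0$. We define
\[ \theta=\frac{\lambda_0}{\lambda_0(T)}\Big|_M,\qquad \alpha=-\frac1m\,(\iota_R\,\omega_0)\big|_M. \]
By \eqref{eq:weight} we have $d\iota_R\omega_0=L_R\omega_0=-m\,\omega_0$, so that $d\alpha=\omega_0|_M$.

\begin{prop}\label{forms}
The forms $\theta$ and $\alpha$ satisfy \eqref{eq:pair}.
\end{prop}
\begin{proof}
The form $\theta$ is a positive multiple of $\lambda_0|_M$, so $\theta\wedge d\theta>0$. Since $R$ points outwards,
\[ \alpha\wedge d\alpha=-\frac1{2m}\,\iota_R(\omega_0^2)\big|_M<0. \]
Both remaining identities come from the fact that $\Omega_0$ vanishes on complex lines. Applied to $\ker\theta$, this gives $\theta\wedge d\alpha=0$. Applied to the line spanned by $R$ and $T$, it gives $\alpha(T)=0$. As $\theta$ is $T$-invariant with $\theta(T)=1$, we also have $\iota_Td\theta=0$. Thus the 3-form $\alpha\wedge d\theta$ is annihilated by the nowhere vanishing vector field $T$ and must be zero.
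\end{proof}

In particular, $\eta=\ker\alpha$ is a contact structure on $\overline{M}$ that is tangent to the Seifert fibres. For small $\epsilon>0$ the Milnor fibre $P_\epsilon=V_\epsilon\cap B^6$ is usually regarded as a Stein filling of $(M,\ker\theta)$. With the symplectic form $\omega_\epsilon$ its boundary is concave instead.

\begin{prop}\label{cap}
For small $\epsilon>0$ the manifold $(P_\epsilon,\omega_\epsilon)$ is a cap for $(\overline{M},\eta)$ with $c_1=0$ and $b^+\geq 4$.
\end{prop}
\begin{proof}
By transversality there are orientation preserving diffeomorphisms $j_\epsilon\colon M\to V_\epsilon\cap S^5$, depending smoothly on small $\epsilon\geq0$, with $j_0=\mathrm{id}$. The closed forms $j_\epsilon^*\omega_\epsilon$ are exact, because $H^2(M;\mathbb{R})=0$. Fix a metric on $M$ and let $\alpha_\epsilon$ be the sum of $\alpha$ and the coexact primitive of $j_\epsilon^*\omega_\epsilon-d\alpha$. This is a smooth family with
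\[ \alpha_0=\alpha,\qquad d\alpha_\epsilon=j_\epsilon^*\omega_\epsilon. \]
For small $\epsilon$ the $\alpha_\epsilon$ are therefore positive contact forms on $\overline{M}$, and their kernels are isotopic to $\eta$ by Gray stability. Since the oriented boundary of $P_\epsilon$ is $M$, this says that $(P_\epsilon,\omega_\epsilon)$ is a cap for $(\overline{M},\eta)$.

Next let $\kappa$ be the K\"ahler form that $P_\epsilon$ inherits from $\mathbb{C}^3$. It has type $(1,1)$, so $\kappa\wedge\omega_\epsilon=0$ and
\[ \bigl((1-s)\,\omega_\epsilon+s\,\kappa\bigr)^2=(1-s)^2\omega_\epsilon^2+s^2\kappa^2>0\qquad(0\leq s\leq 1). \]
Hence $\omega_\epsilon$ and $\kappa$ have the same first Chern class. This class is zero, as $\Omega_\epsilon$ trivialises the canonical bundle of the complex surface $P_\epsilon$.

Finally, Brieskorn's formula for the intersection form (\cite{Bri}, see also \cite{Ste}) states that $b^+(P_\epsilon)$ is the number of integer triples $(a,b,c)$ with
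\[ 0<a<p,\quad 0<b<q,\quad 0<c<r,\qquad \frac ap+\frac bq+\frac cr\in(0,1)\cup(2,3). \]
By \eqref{eq:triple} these include $(1,1,1)$, $(1,1,2)$, $(p-1,q-1,r-1)$ and $(p-1,q-1,r-2)$.
\end{proof}

\noindent We can now prove Theorem \ref{main} in the following more precise form.

\begin{thm}\label{precise}
Let $M=\Sigma(p,q,r)$, where $2\leq p<q<r$ are pairwise coprime and $(p,q,r)$ is not $(2,3,5)$, $(2,3,7)$ or $(2,3,11)$. Then $(\overline{M},\eta)\#(M,\ker\theta)$ has an exact filling but no Stein filling. Different triples give non-diffeomorphic manifolds.
\end{thm}
\begin{proof}
The connected sum is exactly fillable by Propositions \ref{pair} and \ref{forms}. If it were Stein fillable, then $(\overline{M},\eta)$ would have a Stein filling by Theorem \ref{split}, and in particular an exact one. This is impossible by Propositions \ref{obstruction} and \ref{cap}. The last claim follows from the uniqueness of prime decompositions, since $\Sigma(p,q,r)$ is irreducible and determines the multiplicities $p,q,r$ of its singular fibres.
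\end{proof}

\noindent The proof also recovers two further observations of \cite{Bow}.
\begin{cor}
Each $(\overline{M},\eta)$ as above is a boundary component of an exact semi-filling, yet has no exact filling. Moreover, Theorem \ref{split} becomes false if Stein fillings are replaced by exact ones.
\end{cor}

\begin{rem}
Strongly fillable contact structures without exact fillings were found on the manifolds $\overline{\Sigma}(2,3,6n\pm1)$ with $6n\pm1\geq13$ by Heegaard Floer methods (see \cite{Ghi}, \cite{Tos} and Section 4 of \cite{Bow}). Min, \cite{Min} obtained further examples by splitting fillings along mixed tori.
\end{rem}

We close with a by-product that is not needed for Theorem \ref{main}. Bowden asked whether the canonical contact structure on the unit cotangent bundle of a hyperbolic surface remains exactly fillable when pulled back to a non-trivial fibrewise cover. In general it does not.
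\begin{prop}
Let $C$ be a closed surface of genus $\frac12(d-1)(d-2)$, where $d\geq5$. Then the pullback of the canonical contact structure to some $(d-3)$-fold fibrewise cover of $ST^*C$ has no exact filling.
\end{prop}
\begin{proof}
We repeat the construction with $p=q=r=d$, for which \eqref{eq:triple} holds. The only step in Propositions \ref{forms} and \ref{cap} that needs a new argument is the exactness of $j_\epsilon^*\omega_\epsilon$. For a 2-cycle $\sigma$ in $M$ let $\Pi(\epsilon)=\int_{j_\epsilon(\sigma)}\Omega_\epsilon$. If $\epsilon>0$ and $t$ is small, then $\phi_tj_\epsilon(\sigma)$ and $j_{e^t\epsilon}(\sigma)$ are homotopic in $V_{e^t\epsilon}$, so \eqref{eq:weight} gives $\Pi(e^t\epsilon)=e^{-mt}\Pi(\epsilon)$. Thus $\epsilon^m\Pi(\epsilon)$ is constant. Since $\Pi$ is continuous at $0$ and $m>0$, we get $\Pi=0$. Hence $j_\epsilon^*\omega_\epsilon$ is exact, and $(\overline{M},\eta)$ has no exact filling by Proposition \ref{obstruction}.

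Now $M$ is a circle bundle over the Fermat curve of degree $d$, which we identify with $C$. As $\alpha(T)=0$, the value of $\alpha$ at each point is the pullback of a non-zero covector on $C$. This defines a fibre preserving map $M\to ST^*C$ that pulls the canonical contact structure back to $\eta$. By \eqref{eq:weight} the covector rotates with constant angular speed $m$ along the flow of $T$, whose period is $2\pi d$. So the map is a fibrewise cover of degree $md=d-3$.
\end{proof}

Like Bowden's examples, those of Theorem \ref{precise} are connected sums, and the proof depends on this through Theorem \ref{split}. Our argument therefore does not address the following.
\begin{qu}
Is there an exactly fillable contact structure on an irreducible 3-manifold that has no Stein filling?
\end{qu}

\end{document}
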